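\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\hev}{h(-N)^{\textup{even}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{On the Conjectures of Kedlaya and Medvedovsky\\ and Two Involutions}
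\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $N$ be an odd prime and let $k=\overline{\F}_2$. The letter $\ell$ always
stands for a prime not dividing $2N$. Let $\T_2^{\textup{an}}$ be the
$\Z_2$-algebra generated by the operators $T_\ell$ on cusp forms of weight $2$
and level $\Gamma_0(N)$. Given a maximal ideal $\mm$ of $\T_2^{\textup{an}}$,
we fix an embedding $\T_2^{\textup{an}}/\mm\hookrightarrow k$ and write
$a_\ell$ for the image of $T_\ell$. There is then a semisimple representation
$\rb:G_\Q\to\SL_2(k)$, unramified outside $2N$, with trace $a_\ell$ at
$\Frob_\ell$.

We call $\mm$ reducible if $\rb$ is reducible, and $K$-dihedral if $\rb$ is
irreducible and induced from a character of the Galois group of the quadratic
field $K$. We call $\mm$ ordinary if $\rb$ comes from a newform of weight $2$
and level $\Gamma_0(N)$ whose $T_2$-eigenvalue is a $2$-adic unit. We denote by
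$S_2(N)_\mm$ the part of $S_2(\Gamma_0(N),\Z)\otimes k$ killed by a power of
$\mm$, and by $\hev$ the largest power of $2$ dividing the class number of
$\Q(\sqrt{-N})$.

Kedlaya and Medvedovsky \cite{KM} counted the dihedral and reducible maximal
ideals, and conjectured lower bounds for the dimensions of their eigenspaces.
Taylor \cite{Tay} proved the conjecture. This note gives a short proof of the
whole statement by a single method.

\begin{thm}[{\cite[Conjecture 13]{KM}, \cite[Theorem 1.1]{Tay}}]\label{main}
The following lower bounds hold.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
 & $N$ & $\mm$ & $\dim S_2(N)_\mm\geq$\\ \hline
\textup{1(a)} & $1\bmod 8$ & $\Q(\sqrt N)$-dihedral & $4$\\
\textup{1(b)} & $1\bmod 8$ & $\Q(\sqrt{-N})$-dihedral & $\hev$\\
\textup{1(c)} & $1\bmod 8$ & reducible & $(\hev-2)/2$\\
\textup{2(a)} & $5\bmod 8$ & ordinary $\Q(\sqrt N)$-dihedral & $4$\\
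\textup{2(b)} & $5\bmod 8$ & $\Q(\sqrt{-N})$-dihedral & $2$\\
\textup{3} & $3\bmod 4$ & ordinary $\Q(\sqrt{\pm N})$-dihedral & $2$
\end{tabular}
\end{center}
\end{thm}

Let $X=X_0(N)(\C)$, let $w$ be the Fricke involution, let $F$ be its set of
fixed points, and let $Y=X/w$. The Riemann--Hurwitz formula and Harnack's
inequality say that
\[
g_X=2g_Y+\frac{\#F-2}{2},\qquad g_Y\geq\#\pi_0(Y(\R))-1.
\]
We show that both statements can be applied to one mod $2$ system of Hecke
eigenvalues at a time. The points of $F$ are ideal classes of orders in
$\Q(\sqrt{-N})$, and they give the imaginary and reducible cases. The circles
of $Y(\R)$ carry ideal classes of orders in $\Q(\sqrt N)$, and they give the
real cases. The argument does not branch according to $N\bmod 8$, so we arrange
the sections by the field.

\subsection{Eigenspace dimension and fixed points}

The only earlier proof of the full theorem known to us is Taylor's, which
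builds on cases settled in \cite{KM} and treats the cases by different methods.
For $\Q(\sqrt N)$ it uses Merel's theorem that $J_0(N)(\R)$ is connected
\cite{Mer}, together with Wiese's results on Katz forms of weight one and the
failure of multiplicity one \cite{W1,W2}. For $\Q(\sqrt{-N})$ it uses weight
one forms over Artinian rings and a level lowering theorem of Calegari and
Emerton \cite{CE2}. For reducible $\mm$ it uses their $R=\T$ theorem
\cite{CE1}. None of these results is needed here. Apart from basic facts about
modular curves, Jacobians and quadratic orders, we use only class field theory
and two standard local properties of $\rb$, recalled in Lemma~\ref{char}.

The ideas we do use have the following sources. That the fixed points of an
involution contribute Hecke eigenvalues mod $2$ is the principle of Treumann
and Venkatesh \cite{TV}, and Lemma~\ref{hecke} is an elementary instance of
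their Brauer homomorphism. Kazalicki and Kohen \cite[Section 3]{KK} and Martin
\cite{Mar} obtain congruences mod $2$ from the Atkin--Lehner involution on
quaternionic ideal classes. The filtration in Proposition~\ref{hurwitz} comes
from Mumford's study of ramified double covers \cite{Mum}, and
Proposition~\ref{harnack} rests on the classical description of the components
of a real Jacobian \cite{GH}. The relation of $F$ to class numbers goes back to
Fricke, and the corresponding relation for real loci is due to Ogg \cite{Ogg}.
Complex conjugation is also used in \cite{CE2} and \cite{Tay}, but on $X$
rather than on $Y$. What we add is the Hecke action on these classical
constructions, and the observation that it accounts for every bound in
Theorem~\ref{main}.

\subsection{Reduction}

There are no cusp forms when $N=3$, so we assume $N\geq5$. If $\mm$ is
reducible we put $K=\Q(\sqrt{-N})$. A sum over $\fl$ will always run over the
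primes of $K$ of norm $\ell$, of which there are two or none. The first lemma
is contained in \cite{KM}; we include the short proof.

\begin{lem}\label{char}
In each case of Theorem~\ref{main} there is a character
$\chi:\Cl(K)\to k^\times$ such that
\[
a_\ell=\sum_\fl\chi(\fl)\quad\text{for all }\ell.
\]
If $\mm$ is reducible, then $\chi=1$ and every $a_\ell$ is zero. If $\mm$ is
dihedral, then $\chi\neq\chi^{-1}$ and some $a_\ell$ is nonzero.
\end{lem}

\begin{proof}
Inertia at $N$ acts unipotently in $\rb$, because $J_0(N)$ is semistable
\cite{DR}. If $\mm$ is ordinary, inertia at $2$ also acts unipotently, by a
theorem of Deligne \cite[Theorem 2.5]{Edi}.

Suppose $\rb=\Ind_K^\Q\chi$ is irreducible. Then $\chi$ occurs in
$\rb|_{G_K}$, so it is unramified at all odd primes, and also at $2$ if $\mm$
is ordinary. Being $k^\times$-valued, $\chi$ has odd order. It is therefore
unramified at the real places, and at any prime with residue field $\F_2$,
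where the local units form a pro-$2$ group. This leaves only the case that $2$
is inert in $K$, and there Theorem~\ref{main} assumes that $\mm$ is ordinary.
So $\chi$ is a character of $\Cl(K)$, and the formula gives the trace of the
induced representation. Irreducibility forces $\chi\neq1$, so
$\chi\neq\chi^{-1}$. For a split prime $\fl$ with $\chi(\fl)\neq1$ we have
$a_\ell=\chi(\fl)+\chi(\fl)^{-1}\neq0$.

If $\rb$ is reducible, the same reasoning over $\Q$ shows that its two
characters are everywhere unramified. They are then trivial, and $a_\ell=0$.
\end{proof}

\paragraph{Multiplicities.}
Let $M$ be a finitely generated abelian group with commuting operators
$T_\ell$. We write $\mu(M)$ for the dimension of the simultaneous generalized
eigenspace of $M\otimes k$ with eigenvalues $(a_\ell)$. The function $\mu$ is
additive in exact sequences of modules killed by $2$. If $M$ is torsion-free,
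triangularizing over $\overline{\Z}_2$ shows that $\mu(M)$ counts the
characteristic $0$ eigensystems of $M$ that reduce to $(a_\ell)$. In that case
$\mu(M)$ depends only on $M\otimes\C$. Put
\[
d=\mu\big(S_2(\Gamma_0(N),\Z)\big),\qquad
d^+=\mu\big(S_2(\Gamma_0(N),\Z)^{w=1}\big).
\]
Since $\dim S_2(N)_\mm\geq d$, it suffices to bound $d$.

Let $c$ be complex conjugation on $X$, and let $\pi:X\to Y$ be the quotient
map. The maps $w$ and $c$ commute with each other and with the correspondences
$T_\ell$. So $c$ and the $T_\ell$ descend to $Y$, compatibly with $\pi_*$ and
$\pi^*$ on divisors. The holomorphic differentials on $Y$ are the
$w$-invariant cusp forms.

Write the Jacobian of either curve as $J=V/\Lambda$, where $V$ is dual to the
holomorphic differentials and $\Lambda$ is the first homology. As $c$ acts
antilinearly on $V$, its two eigenlattices satisfy
$\Lambda^\pm\otimes\C\cong V$ as Hecke modules. Hence
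\begin{equation}\label{mults}
\mu(J_X[2])=2d,\qquad \mu(J_Y[2])=2d^+,\qquad \mu(\Lambda_Y^-)=d^+.
\end{equation}

\paragraph{The two involutions.}
The set $F$ contains the image of $i/\sqrt N$, and it has even size by
Riemann--Hurwitz. We identify $\F_2[F]$ with the group of subsets of $F$. For a
$w$-invariant divisor $D$ on $X$, let $\epsilon(D)$ be the set of points of $F$
at which $D$ has odd multiplicity. Then $\epsilon$ induces an isomorphism
\[
\Div(X)^w/(1+w)\Div(X)\cong\F_2[F],
\]
which makes $\F_2[F]$ a Hecke module.

The invariant divisors of degree $0$ map onto the subsets of even size. If
$\dv f$ is invariant, then $f\circ w=\pm f$, and both signs occur. Near a point
of $F$ the involution is $t\mapsto-t$ in a suitable coordinate, so
\begin{equation}\label{sign}
\epsilon(\dv f)=\emptyset\ \text{ if }f\circ w=f,\qquad
\epsilon(\dv f)=F\ \text{ if }f\circ w=-f.
\end{equation}
It follows that $B=\{\text{subsets of even size}\}/\{\emptyset,F\}$ is a Hecke
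subquotient of $\F_2[F]$, of dimension $\#F-2$.

\begin{prop}\label{hurwitz}
We have $d=2d^++\frac12\mu(B)$.
\end{prop}

\begin{proof}
Let $A\subseteq J_X$ consist of the classes of $w$-invariant divisors $D$ for
which $\pi_*D$ is principal. Since $\pi^*\pi_*D=2D$ for such $D$, and
$\pi_*\pi^*=2$, we have a filtration by Hecke modules
\[
0\subseteq\pi^*(J_Y[2])\subseteq A\subseteq J_X[2].
\]
We claim that its three successive quotients map onto $J_Y[2]$, $B$ and
$J_Y[2]$.

First, $\pi^*:J_Y\to J_X$ is injective. Indeed, if $\pi^*E=\dv f$, then
$\epsilon(\dv f)=\emptyset$, so $f$ descends to $Y$ by \eqref{sign} and $E$ is
principal.

Second, by \eqref{sign} the map $\epsilon$ induces a map $A\to B$, which kills
$\pi^*(J_Y[2])$. Let $S\subseteq F$ have even size, and view it as a divisor.
Since $J_Y$ is divisible, there is a divisor $E$ on $Y$ with $2E\sim\pi_*S$.
Then $S-\pi^*E$ defines a class in $A$ with image $S$. So $A\to B$ is onto.

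Third, $\pi_*:J_X[2]\to J_Y[2]$ kills $A$. It is the map
$H_1(X,\F_2)\to H_1(Y,\F_2)$, and it is onto because loops based at a branch
point lift to loops.

The three targets have total dimension $4g_Y+\#F-2$, which equals $2g_X$ by
Riemann--Hurwitz. So all three maps are isomorphisms. They commute with the
$T_\ell$, and \eqref{mults} gives $2d=2d^++\mu(B)+2d^+$.
\end{proof}

The real locus $Y(\R)$ is a disjoint union of circles, and it contains the
unique cusp $\infty$ of $Y$. We extend any function $\phi:Y(\R)\to k$ by zero
to $Y$, and then additively to divisors. Since $k$ has characteristic $2$, it
vanishes on $(1+c)\Div(Y)$.

\begin{prop}\label{harnack}
Let $\Phi$ be the space of locally constant functions $\phi:Y(\R)\to k$ such
that $\phi(\infty)=0$ and $\phi(T_\ell Q)=a_\ell\phi(Q)$ for all $\ell$ and all
$Q\in Y(\R)$. Then $d^+\geq\dim\Phi$.
\end{prop}

\begin{proof}
Let $R\subseteq J_Y^c$ be the group of classes of $c$-invariant divisors of
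degree $0$, and put $\overline R=R/(1+c)J_Y$. If $\dv f$ is $c$-invariant, we
may scale $f$ so that it is real on $Y(\R)$. It then changes sign an even
number of times around each circle, so $\phi(\dv f)=0$. Thus each
$\phi\in\Phi$ defines an element of $\Hom(\overline R,k)$, which determines
$\phi$ because $\phi(Q)=\phi(Q-\infty)$. Modulo $(1+c)\Div(Y)$, every invariant
divisor is a combination of real points, so this element is an eigenvector with
eigenvalues $(a_\ell)$.

If $v\in V$ represents a point of $J_Y^c$, then $\lambda=v-cv$ lies in
$\Lambda_Y^-$, and $v=\lambda/2+(1+c)(v/2)$. So $\lambda\mapsto\lambda/2$ is a
Hecke-equivariant surjection $\Lambda_Y^-/2\Lambda_Y^-\to J_Y^c/(1+c)J_Y$. The
target contains $\overline R$, and therefore
$\dim\Phi\leq\mu(\overline R)\leq\mu(\Lambda_Y^-)=d^+$.
\end{proof}

\paragraph{Lattices.}
The noncuspidal points of $X$ are the homothety classes of pairs of lattices
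$L\supset M$ in $\C$ with $[L:M]=N$. A point $z$ of the upper half plane $\HH$
corresponds to $(\Z z+\Z,\ \Z Nz+\Z)$, and
\[
w(L,M)=(M,NL),\qquad c(L,M)=(\overline L,\overline M),\qquad
T_\ell(L,M)=\sum_{[L:L']=\ell}(L',L'\cap M).
\]
The two cusps are exchanged by $w$ and fixed by $c$. We handle both fields at
once with the following notation.
\begin{itemize}
\item If $K=\Q(\sqrt{-N})$, then $\sigma=w$, and $\alpha:\C\to\C$ is
multiplication by $i\sqrt N$.
\item If $K=\Q(\sqrt N)$, then $\sigma=wc$, and $\alpha:\C\to\C$ is any map
$x\mapsto u\overline x$ with $|u|^2=N$.
\end{itemize}
In both cases we identify $\Z[\alpha]$ with $\Z[\sqrt{\pm N}]\subseteq K$. Let
$s$ be the number of orders of $K$ containing this ring, so that $s=2$ if $K$
has odd discriminant and $s=1$ otherwise. As $\ell$ is odd, we may regard each
$\fl$ as an invertible ideal of $\Z[\alpha]$. For a lattice $L$ stable under
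$\alpha$, we write $[L]$ for the point $(L,\alpha L)$ of $X$.

\begin{lem}\label{hecke}
The fixed points of $\sigma$ are exactly the points $[L]$, and
\[
T_\ell[L]\equiv\sum_\fl[\fl L]\pmod{(1+\sigma)\Div(X)}.
\]
\end{lem}

\begin{proof}
The cusps are not fixed. A point $(L,M)$ is fixed if and only if there is a
similarity $\beta$ of $\C$, linear for $w$ and antilinear for $wc$, with
$\beta L=M$ and $\beta M=NL$. This holds for $[L]$ with $\beta=\alpha$.
Conversely, such a $\beta$ multiplies areas by $N$, so in the antilinear case
it is one of our maps $\alpha$. In the linear case $\beta\in\End(L)$ is not
real, and $\beta^2/N$ is a unit of $\End(L)$. So $N$ ramifies in the imaginary
quadratic field $\Q(\beta)$, whose only units are then $\pm1$ because $N\geq5$.
Hence $\beta=\pm i\sqrt N$.

Since $\alpha^2$ is a scalar prime to $\ell$, the rule
$L'\mapsto L''=\alpha L'+\ell L$ is an involution on the sublattices of index
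$\ell$ in $L$. Comparing indices gives $\alpha L'=L''\cap\alpha L$ and
$L''\cap NL=NL''$. Therefore
\[
\alpha(L',L'\cap\alpha L)=(L''\cap\alpha L,\ NL'')=w(L'',L''\cap\alpha L).
\]
This says that $\sigma$ exchanges the terms of $T_\ell[L]$ indexed by $L'$ and
$L''$. So the terms with $L'\neq L''$ add up to an element of
$(1+\sigma)\Div(X)$. The remaining $L'$ are the $\Z[\alpha]$-submodules of
index $\ell$. These are the lattices $\fl L$, and they contribute the points
$[\fl L]$.
\end{proof}

\section{$K=\Q(\sqrt{-N})$}\label{imag}

\begin{thm}\label{thmimag}
Let $\mm$ be as in Theorem~\ref{main}. If $\mm$ is $\Q(\sqrt{-N})$-dihedral,
then $d\geq s\cdot\hev$. If $\mm$ is reducible, then $d\geq(\hev-2)/2$.
\end{thm}

\begin{proof}
By Lemma~\ref{hecke}, $F$ is the set of homothety classes of lattices stable
under $\sqrt{-N}$. Sorting them by their endomorphism rings gives
\begin{equation}\label{decomp}
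\F_2[F]=\bigoplus_{\OO\supseteq\Z[\sqrt{-N}]}\F_2[\Pic(\OO)],
\end{equation}
and by the same lemma $T_\ell$ acts on each of the $s$ summands as
multiplication by $\sum_\fl[\fl]$.

The composition factors of the regular representation $k[\Pic(\OO)]$ are the
characters $\Pic(\OO)\to k^\times$. Each occurs with multiplicity equal to the
$2$-part of $\#\Pic(\OO)$. This is at least $\hev$, because $\Pic(\OO)$ maps
onto $\Cl(K)$. On the characters $\chi$ and $\chi^{-1}$ of Lemma~\ref{char},
the operator $T_\ell$ acts by $a_\ell$. So $\mu(\F_2[F])\geq 2s\cdot\hev$ if
$\mm$ is dihedral, and $\mu(\F_2[F])\geq\hev$ if $\mm$ is reducible.

We pass from $\F_2[F]$ to $B$ by removing two one-dimensional pieces, namely
the submodule $\{\emptyset,F\}$ and the quotient by the subsets of even size.
Each $T_\ell$ is a sum of two or no permutations of $F$, so it acts as zero on
both pieces. Thus $\mu(B)=\mu(\F_2[F])$ if $\mm$ is dihedral, and
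$\mu(B)=\mu(\F_2[F])-2$ if $\mm$ is reducible. Finally $d\geq\mu(B)/2$ by
Proposition~\ref{hurwitz}.
\end{proof}

This proves 1(b) and 1(c). It proves 2(b) because the class number is even when
$N\equiv1\bmod4$: the prime above $2$ is ramified and is not principal. It
proves the imaginary half of 3 because $s=2$ when $N\equiv3\bmod4$.

\section{$K=\Q(\sqrt N)$}\label{real}

\begin{thm}\label{thmreal}
Let $\mm$ be as in Theorem~\ref{main}. If $\mm$ is $\Q(\sqrt N)$-dihedral, then
$d^+\geq s$, and hence $d\geq2s$.
\end{thm}

\begin{proof}
By Propositions~\ref{hurwitz} and~\ref{harnack}, it is enough to find $s$
independent elements of $\Phi$. We construct one for each order
$\OO\supseteq\Z[\sqrt N]$.

A $\Z[\sqrt N]$-module $I$ that is free of rank $2$ over $\Z$ is isomorphic to
a lattice in $K$, unique up to scaling. Write $\chi(I)$ for $\chi(I\OO_K)$, and
$\overline I$ for the module obtained by changing the sign of $\sqrt N$. Put
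\[
\theta(I)=
\begin{cases}
\chi(I)+\chi(\overline I)&\text{if }\End(I)=\OO,\\
0&\text{otherwise.}
\end{cases}
\]
Then $\theta(\overline I)=\theta(I)$ and
$\sum_\fl\theta(\fl I)=a_\ell\theta(I)$. Because $k$ has characteristic $2$, we
also have $\theta(I)=0$ whenever $I\cong\overline I$.

\begin{lem}\label{label}
There is a locally constant function $\phi:Y(\R)\to k$ such that
$\phi(\pi[L])=\theta(L)$ for every fixed point $[L]$ of $wc$, and
$\phi(\pi P)=0$ for every fixed point $P$ of $c$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the subgroup of $\GL_2(\Z)$ with lower left entry divisible by
$N$, and let $W=\Gamma\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$.
Thus $W$ consists of the integer matrices
$\left(\begin{smallmatrix}p&q\\r&t\end{smallmatrix}\right)$ of determinant
$\pm N$ with $p,r,t$ divisible by $N$. Let matrices of negative determinant act
on $\HH$ by $z\mapsto(p\overline z+q)/(r\overline z+t)$. Then $\Gamma\cup W$
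gives a discrete group $G$ of isometries of $\HH$, and the four cosets of
$\Gamma_0(N)$ in $G$ induce $1,w,c,wc$ on $X$.

A point $z\in\HH$ therefore lies over $Y(\R)$ exactly when some reflection in
$G$ fixes it. A reflection is given by a matrix $\gamma$ of trace zero, unique
up to sign. Either $\gamma\in\Gamma$, and $\gamma$ induces $c$; or
$\gamma\in W$, and $\gamma$ induces $wc$. In the second case $\gamma^2=N$, so
$\gamma$ makes the row vectors $\Z^2$ into a $\Z[\sqrt N]$-module $I_\gamma$.
The isomorphism class of $I_\gamma$ is unchanged when $\gamma$ is conjugated by
an element of $\Gamma$, and hence also by an element of $W=\Gamma\gamma$.

Label the mirror (the fixed geodesic) of $\gamma$ with $0$ if
$\gamma\in\Gamma$, and with $\theta(I_\gamma)$ if $\gamma\in W$. The sign of
$\gamma$ does not matter, since $I_{-\gamma}=\overline{I_\gamma}$. The labeling
is $G$-invariant.

We claim that all mirrors through a point $z$ have the same label. The
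stabilizer of $z$ is a finite dihedral group. If its rotation subgroup has odd
order, then its reflections are all conjugate, and the claim follows. Otherwise
it contains the half-turn $\delta$ about $z$. As a matrix, $\delta$
anticommutes with every reflection $\gamma$ fixing $z$: after moving $z$ to
$i$, they are multiples of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}x&y\\y&-x\end{smallmatrix}\right)$. For $\gamma\in W$
this gives $I_\gamma\cong I_{-\gamma}=\overline{I_\gamma}$. So every label at
$z$ is $0$, and the claim holds again.

Mirrors are locally finite, so the labels define a locally constant function
$\phi$ on $Y(\R)\setminus\{\infty\}$. It vanishes on the images of the fixed
points of $c$. It is supported on the image of the fixed set of $wc$, which is
compact and misses the cusp. So it remains locally constant when we set
$\phi(\infty)=0$.

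Finally, scale a given $(L,\alpha L)$ to $(\Z z+\Z,\ \Z Nz+\Z)$, and write
$\alpha(z)=pz+q$ and $\alpha(1)=rz+t$. The matrix
$\gamma=\left(\begin{smallmatrix}p&q\\r&t\end{smallmatrix}\right)$ has trace
$0$ and determinant $-N$, and $N$ divides $p$ and $r$. So $\gamma\in W$ and
$I_\gamma\cong L$. Antilinearity gives $pz+q=\overline z(rz+t)$, which says
that $z$ is on the mirror of $\gamma$. Hence $\phi(\pi[L])=\theta(L)$.
\end{proof}

We now check that $\phi\in\Phi$. Every point of $Y(\R)$ is $\pi P$ for a point
$P$ fixed by $c$ or by $wc$. If $cP=P$, then $T_\ell P$ is $c$-invariant, so
modulo $(1+c)\Div(X)$ it is a sum of fixed points of $c$. Thus
$\phi(T_\ell\pi P)=0=a_\ell\phi(\pi P)$. If $P=[L]$, then Lemma~\ref{hecke} and
the identity $\pi_*(1+wc)=(1+c)\pi_*$ give
\[
\phi(T_\ell\pi[L])=\sum_\fl\theta(\fl L)=a_\ell\theta(L)=a_\ell\phi(\pi[L]).
\]

To see that $\phi\neq0$, choose $\ell$ with $a_\ell\neq0$ and a prime $\fl$
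above it. Embed $K$ in $\C$ by $\xi\mapsto\xi+i\xi'$, where $\xi'$ is the
Galois conjugate of $\xi$. Multiplication by $\sqrt N$ becomes
$\alpha(x)=\sqrt N\,\overline x$, and the lattice $L=\fl\OO$ has
$\theta(L)=\chi(\fl)+\chi(\fl')=a_\ell\neq0$.

A lattice has only one endomorphism ring, so the functions attached to
different orders $\OO$ have disjoint supports. They are therefore linearly
independent.
\end{proof}

Here $s=2$ if $N\equiv1\bmod4$, which proves 1(a) and 2(a), and $s=1$ if
$N\equiv3\bmod4$, which proves the real half of 3. The proof of
Theorem~\ref{main} is complete.

\section{The effect of $w$}

So far we have used Proposition~\ref{hurwitz} only as an inequality. As an
equality, it describes how each eigenspace divides between the two
Atkin--Lehner signs. Put $d^-=d-d^+$.

\begin{prop}
For every maximal ideal $\mm$ we have $d^-\geq d^+$, with equality unless $\mm$
is reducible or $\Q(\sqrt{-N})$-dihedral. If $\mm$ is reducible and
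$N\equiv1\bmod8$, then $d^--d^+=(\hev-2)/2$.
\end{prop}

\begin{proof}
Proposition~\ref{hurwitz} and the decomposition \eqref{decomp} make no
assumption on $\mm$, and the former says that $d^--d^+=\mu(B)/2$. If this is
nonzero, then by \eqref{decomp} we have $a_\ell=\sum_\fl\psi(\fl)$ for a ring
class character $\psi$ of $\Q(\sqrt{-N})$. By the Chebotarev and
Brauer--Nesbitt theorems, $\rb$ is then the semisimplification of $\Ind\psi$.
In the last case of the statement we have $s=1$, and only the trivial character
has all $a_\ell=0$. So $\mu(B)=\hev-2$.
\end{proof}

For weight $2$ and prime level, the inequality $d^-\geq d^+$ is a version with
multiplicities of Martin's theorem \cite{Mar} that every newform is congruent
mod $2$ to one of sign $-1$. Calegari and Emerton \cite{CE1} prove that the
bound in 1(c) is an equality. By the proposition, this equality is equivalent
to $d^+=0$ at the reducible maximal ideal.

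\end{document}
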